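# A convergent asymptotic expansion for a perturbed viscous shock and its position

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand a small localized perturbation of a spectrally stable viscous shock in an explicit convergent series of self-similar waves. Up to a power of $\log t$, the $L^p$ remainder is $t^{-\frac12(1-\frac1p)-\frac12}$, where the known descriptions leave $t^{-\frac12(1-\frac1p)-\frac14}$. The shock position has a convergent expansion in $t^{-1/2},t^{-3/4},t^{-7/8},\dots$. The shock may have any amplitude and be of Lax, overcompressive or undercompressive type. The viscosity may be strictly parabolic or physical.

## 1. Introduction

Let $\bar u(x)$ be a stationary shock profile, with end states $u_\pm$, of
$$\tilde u_t+f(\tilde u)_x=(B(\tilde u)\tilde u_x)_x,\qquad \tilde u\in\mathbb R^N .$$
Let $\bar u^\delta$ denote the nearby profiles with the same end states.

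**Known results.** Liu [L1, L2] (see also Szepessy–Xin [SX]) showed that a perturbed weak shock resolves into a shifted shock and a sum $\varphi$ of outgoing Burgers diffusion waves. For Lax and overcompressive shocks of any amplitude, Raoofi [R] proved
$$\|\tilde u-\bar u^{\delta(t)}-\varphi\|_{L^p}\lesssim t^{-\frac12(1-\frac1p)-\frac14},\qquad |\delta(t)-\delta_\infty|\lesssim t^{-\frac12+\epsilon}.\tag{1.1}$$
Howard, Raoofi and Zumbrun [HRZ], refining [HR], obtained (1.1) with $\epsilon=0$, together with sharp pointwise bounds. Liu and Zeng [LZ] gave another pointwise theory for physical viscosity.

For general undercompressive shocks, stability is known [HZ, RZ, YZ]. These results bound the perturbation but do not identify its diffusion waves, whose masses are no longer determined by conservation (see [HZ, Remark 2]).

Higher-order expansions are known near a *constant* state of $2\times2$ systems such as the viscous $p$-system. Van Baalen, Popović and Wayne [BPW] found a hierarchy of waves with dyadic exponents, and Koike [K] proved pointwise expansions of every finite order. Li, Song, Wang and Xu [LSWX] recently summed the hierarchy, with $L^\infty$ remainder $t^{-1}\log t$. I know of no such expansion around a shock.

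**What is new.**

1. We identify the error in (1.1) down to order $t^{-\frac12(1-\frac1p)-\frac12}$, up to logarithms. No description depending only on $\delta_\infty$ and the outgoing masses has a better exponent.
2. We compute the shock position to order $t^{-1}$, up to logarithms.
3. Both results hold for undercompressive shocks. In particular, so does (1.1).
4. For isentropic Navier–Stokes shocks with nonzero outgoing mass, every term of both series is nonzero. Thus the rates in (1.1), with $\epsilon=0$, are attained.

Our data are those of [RZ], with one extra tail condition. They are more regular and localized than those of [R]. Our remainder estimates are in $L^p$, so they do not replace the pointwise bounds of [HRZ] between the characteristic rays. We do not optimize the logarithm.

**Method.** The only nonlinear input is the stability theorem of [RZ]. We show that each outgoing wave acts on the other families as a moving point source whose strength is its energy $q_i(t)$. The energies satisfy a closed linear equation relating time $t$ to times of order $\sqrt t$, and the expansion comes from its Neumann series.

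The cancellation along characteristics in Lemma 5 is Liu's idea, also used in [R, HRZ]. A linearized Cole–Hopf transformation is used in [LSWX]; we apply the nonlinear one to the solution itself.

## 2. Results

### Hypotheses

All coefficients are smooth. We assume one of the following.

* **Strict parabolicity.** $\operatorname{Re}\sigma(B)>0$, and $\operatorname{Re}\sigma(-i\xi\, df(u_\pm)-\xi^2B(u_\pm))\le-c\xi^2$ for real $\xi$.
* **Physical viscosity**, that is, (A1)–(A3) and (H1) of [RZ]. Here $B=\begin{pmatrix}0&0\\ b_1&b_2\end{pmatrix}$ with $\operatorname{Re}\sigma(b_2)>0$, and in suitable variables the system is
$$A^0w_t+\tilde Aw_x=(\operatorname{diag}(0,\tilde b)w_x)_x+(0,O(|w_x|^2)).$$
The matrices $A^0>0$, $\tilde A_{11}$ and $\tilde A(w_\pm)$ are symmetric, and $\operatorname{Re}\tilde b\ge c>0$. No eigenvector of $df(u_\pm)$ lies in $\ker B(u_\pm)$. The eigenvalues of $\tilde A_{11}(A^0_{11})^{-1}$ are nonzero, of one sign and of constant multiplicity.

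The eigenvalues of $df(u_\pm)$ are assumed real, simple and nonzero. Index the $2N$ characteristic families by $j$. Each has a side $\sigma_j=\pm$, a speed $a_j$, and eigenvectors with $l_jr_j=1$. Write $j\in\mathrm{Out}$ if $\sigma_ja_j>0$ and $j\in\mathrm{In}$ otherwise. Let $\mathrm{Out}(j)$ be the set of outgoing families on the side of $j$.

The nearby profiles form a smooth manifold $\{\bar u^\delta\}$, $\delta\in\mathbb R^\ell$, of one of two kinds:

* $\ell=|\mathrm{In}|-N\ge1$ (Lax or overcompressive);
* $|\mathrm{In}|\le N$, $\ell=1$ and $\bar u^\delta=\bar u(\cdot-\delta)$ (undercompressive).

The profile equation reduces to an ODE with hyperbolic rest points [RZ, Lemma 2.1]. Hence $\bar u^\delta-u_\pm$ and its derivatives in $(x,\delta)$ decay exponentially.

Finally we assume spectral stability:

$(\mathcal D)$ The Evans function has exactly $\ell$ zeros in $\operatorname{Re}\lambda\ge0$, necessarily at $0$.

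We use [RZ, Theorem 1.1] in the following slightly weakened form. (The sign of the exponent $3/4$ is misprinted in the arXiv version.)

**Theorem A (Raoofi–Zumbrun).** *Let $\tilde u(0)=\bar u+u_0$, with $\|(1+x^2)^{3/4}u_0\|_{H^5}\le E_0$ small. The solution is global. There are $\delta(t)$ and $\delta_\infty=O(E_0)$ such that $u=\tilde u-\bar u^{\delta(t)}$ satisfies*
$$\frac{|u|+|u_x|}{CE_0}\le\sum_{k\in\mathrm{Out}}\Big[\frac{e^{-(x-a_kt)^2/Ct}}{(1+t)^{1/2}}+\frac{\mathbf 1_{|x|\le Ct}}{(1+t)^{1/2}(1+|x-a_kt|)^{1/2}}\Big]+\sum_j\frac1{(1+\sqrt t+|x-a_jt|)^{3/2}},$$
$$(1+t)^{1/2}|\delta-\delta_\infty|+(1+t)|\dot\delta|+(1+t)^{1/4}\|u\|_{H^5}\le CE_0 .$$

The $H^5$ bound follows from the others by continuation and [RZ, Lemma 5.1]. That lemma states that, while $|\dot\delta|$ and $\|u\|_{W^{3,\infty}}$ stay small,
$$\|u(t)\|^2_{H^5}\lesssim e^{-ct}\|u(0)\|_{H^5}^2+\int_0^te^{-c(t-s)}(\|u\|_2^2+|\dot\delta|^2)\,ds.$$

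We also assume, with no smallness of the constant, that
$$\Big|\int_{-\infty}^{-x}u_0\Big|+\Big|\int_x^\infty u_0\Big|\le \frac Cx\qquad(x\ge1).\tag{T}$$
This holds if $xu_0\in L^1$, as assumed in [R].

### The terms of the expansion

For $i,j$ on the same side $\sigma$, put
$$\beta_j=l_jB(u_\sigma)r_j>0,\qquad\Gamma_{ji}=\tfrac12\,l_j\,d^2f(u_\sigma)(r_i,r_i),\qquad\gamma_j=\Gamma_{jj},\qquad G_j(\xi)=\frac{e^{-\xi^2/4\beta_j}}{\sqrt{4\pi\beta_j}}.$$
For $j\in\mathrm{In}$ and $i\in\mathrm{Out}(j)$, put $\tau_{ji}=a_j/(a_j-a_i)\in(0,1)$.

**Scattering coefficients.** In the Lax and overcompressive cases, define $S_{kj}\in\mathbb R$ and $d_j\in\mathbb R^\ell$ by
$$r_j=\sum_{k\in\mathrm{Out}}S_{kj}r_k+\Big(\int\partial_\delta\bar u^{\delta}\big|_{\delta_\infty}dx\Big)d_j\qquad(j\in\mathrm{In}).\tag{2.1}$$
This is uniquely solvable, because $(\mathcal D)$ implies that the vectors on the right form a basis [HRZ, condition $(\mathcal D\mathrm{ii})$]. The undercompressive coefficients are defined in Section 6.

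**Diffusion waves.** Given masses $m=(m_k)_{k\in\mathrm{Out}}$, set
$$p_k(z)=\int_0^ze^{-\gamma_kr/\beta_k}dr,\qquad h_k(\xi)=1-\frac{\gamma_k}{\beta_k}p_k(m_k)\int_{-\infty}^\xi G_k,\qquad\phi_{k,0}=\frac{p_k(m_k)G_k}{h_k}.$$
With $\xi_k=(x-a_kt)/\sqrt t$, the function $\varphi_k=t^{-1/2}\phi_{k,0}(\xi_k)$ is the Burgers diffusion wave of mass $m_k$. Put $\varphi=\sum_k\varphi_kr_k$.

**Paths.** For $i,k\in\mathrm{Out}$, a path $\pi$ from $i$ to $k$ has a speed $\lambda_\pi\neq0$ and a weight $c_\pi$.

* If $i\in\mathrm{Out}(k)\setminus\{k\}$, there is a direct path, with $\lambda_\pi=a_i-a_k$ and $c_\pi=-\Gamma_{ki}$.
* For each incoming $j$ on the side of $i$, there is a path through the shock, with $\lambda_\pi=-a_k/\tau_{ji}$ and $c_\pi=-\frac{a_k}{a_j}S_{kj}\Gamma_{ji}$.

Write $h_\pi=h_k(\pm\infty)$, where $\pm$ is the sign of $\lambda_\pi$, and set
$$\Psi_{ki}(\xi,s)=\sum_{\pi:\,i\to k}c_\pi h_\pi\,\partial_\xi\frac{G_k(\xi-\lambda_\pi s)}{h_k(\xi)}.$$
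For $n\ge1$ define recursively
$$Q_{k,1}=\int\phi_{k,0}^2,\qquad\phi_{k,n}=\sum_{i\in\mathrm{Out}}Q_{i,n}\int_0^\infty\Psi_{ki}(\cdot,s)\,s^{2^{-n}-1}ds,\qquad Q_{k,n+1}=2\int\phi_{k,0}\phi_{k,n},\tag{2.2}$$
and put
$$\delta_n=\sum_{j\in\mathrm{In}}\ \sum_{i\in\mathrm{Out}(j)}\frac{\Gamma_{ji}}{a_j}\,\tau_{ji}^{\,2^{-n}}\,Q_{i,n}\,d_j .\tag{2.3}$$

**Theorem 1.** *Assume the hypotheses above and (T), with $E_0$ small. There are masses $m_k=O(E_0)$ such that*
$$|\delta_n|+\|\phi_{k,n}\|_{L^1\cap L^\infty}\le(C|m|)^{n+1},$$
*and such that, with $\delta^*(t)=\delta_\infty+\sum_{n\ge1}\delta_nt^{-1+2^{-n}}$,*
$$|\delta(t)-\delta^*(t)|\le C't^{-1}\log^Mt,\tag{2.4}$$
$$\Big\|\tilde u(t)-\bar u^{\delta^*(t)}-\sum_{k\in\mathrm{Out}}\sum_{n\ge0}t^{-1+2^{-n-1}}\phi_{k,n}(\xi_k)\,r_k\Big\|_{L^p}\le C't^{-\frac12(1-\frac1p)-\frac12}\log^Mt\tag{2.5}$$
*for $t\ge2$ and $1\le p\le\infty$. Here $M$ is an absolute constant, $C$ depends only on the system and the shock, and $C'$ may depend on $u_0$. In the Lax and overcompressive cases, $\int(\tilde u(0)-\bar u^{\delta_\infty})=\sum_km_kr_k$.*

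**Theorem 2 (sharpness).** *In the setting of Theorem 1:*

*(a) $\sqrt t\,(\delta(t)-\delta_\infty)\to\delta_1$, and $t^{\frac12(1-\frac1p)+\frac14}\|\tilde u-\bar u^{\delta(t)}-\varphi\|_p$ converges to the $\ell^p$ norm of $(\|\phi_{k,1}r_k\|_p)_k$.*

*(b) If $m\ne0$, no function approximates both $\tilde u(\cdot,t)$ and $\tilde u(\cdot,t+1)$ in $L^p$ with error $o(t^{-\frac12(1-\frac1p)-\frac12})$. These two solutions have the same $\delta_\infty$ and $m$.*

*(c) Consider the isentropic Navier–Stokes equations*
$$\mathsf v_t=\mathsf u_x,\qquad \mathsf u_t+\mathsf p(\mathsf v)_x=(\mathsf u_x/\mathsf v)_x,\qquad \mathsf p'<0<\mathsf p'',$$
*in the frame of a shock of speed $\mathsf s>0$ satisfying $(\mathcal D)$, for example a weak shock [HuZ]. There is one outgoing family. If its mass is nonzero, then every $\delta_n$ and every $\phi_{k,n}$ is nonzero. With $\mathsf c=\sqrt{-\mathsf p'(\mathsf v_-)}$ and $r_k=(1,\mathsf c)$,*
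$$\delta_1=\frac{\mathsf p''(\mathsf v_-)}{2(\mathsf v_+-\mathsf v_-)(\mathsf c+\mathsf s)\sqrt{2\mathsf c(\mathsf c-\mathsf s)}}\int\phi_{k,0}^2>0 .$$

## 3. Conventions and a gradient bound

We work for $t\ge t_0$, with $t_0$ large and fixed. Write $X\lessapprox Y$ or $X=\tilde O(Y)$ if $|X|\lesssim Y\log^M(2+t)$ for an absolute $M$. Implicit constants may depend on the solution.

Put $R(t)=\sqrt t\log t$. For $i\in\mathrm{Out}$, *window $i$* is the set $|x-a_it|\le2R$. The windows are disjoint. Define
$$\zeta_i=\zeta\Big(\frac{x-a_it}R\Big),\qquad\vartheta_i=e^{-|x-a_it|/R},\qquad\rho=\frac1{t+|x|}\sum_j\frac1{\sqrt t+|x-a_jt|},$$
where $\zeta$ is a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Theorem A gives $\|u\|_{W^{1,1}}\le CE_0$ and
$$|u|+|u_x|\lesssim\begin{cases}t^{-1/2}&\text{everywhere},\\ \rho^{1/2}&\text{if }|x-a_it|\ge R\text{ for all }i\in\mathrm{Out},\\ |x|^{-3/2}&\text{if }|x|\ge Ct.\end{cases}\tag{3.1}$$
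In particular $|u|+|u_x|$ is $O(t^{-1})$ for $|x|\le ct$, and $O((1+|x|)/t)$ everywhere.

We use three terms.

* A function $z$ is **negligible**, written $z\equiv0$, if $\|z\|_1\lessapprox t^{-1/2}$ and $\|z\|_\infty\lessapprox t^{-1}$. Its $L^p$ norm then obeys the bound in (2.5).
* A source $S$ is **admissible** if $|S|\lessapprox\rho+t^{-1}e^{-c|x|}$. Then $\|S\|_{L^1\cap L^\infty}\lessapprox t^{-1}$. For example, $t^{-3/2}\vartheta_i$ is admissible.
* **Off ray $j$** means on $|x-a_jt|\ge\epsilon t$, for any fixed $\epsilon>0$.

Let $\chi_-+\chi_+=1$ be a smooth partition of unity, with $\chi_\pm=1$ for $\pm x\ge1$. Set
$$v_j=l_j\chi_{\sigma_j}u,\qquad\mu_j(t)=\int v_j\,dx,\qquad\text{so that }u=\sum_jv_jr_j.$$

One-sided arguments are written for the side $-$. The other side follows by $x\mapsto-x$, under which the formulas of Section 2 and (5.6) are invariant.

Put $v=\chi_-u$, $A=df(u_-)$ and $B=B(u_-)$. The flux $F=f(\tilde u)-f(u_-)-B(\tilde u)\tilde u_x$ vanishes on every profile. We have
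$$v_t+Av_x-Bv_{xx}=-\mathcal N_x+b,\tag{3.2}$$
where $\mathcal N=\chi_-F-Av+Bv_x$ and $b=\chi_-'F-\chi_-\partial_t\bar u^{\delta(t)}$. Taylor's formula and (3.1) give
$$\mathcal N=\tfrac12d^2f(u_-)(v,v)+O\big(|u|^3+|u||u_x|+t^{-1}e^{-c|x|}\big),\qquad b=O(t^{-1}e^{-c|x|}).\tag{3.3}$$
Hence
$$\|\mathcal N\|_p\lesssim t^{-1+\frac1{2p}},\qquad\|b\|_1\lesssim t^{-1},\tag{3.4}$$
and $\dot\mu_j=l_j\int b=O(t^{-1})$.

**Lemma 3.** *$u_x\equiv0$, and $\|u_{xx}\|_{L^1\cap L^\infty}\lesssim t$.*

*Proof.* **The semigroup.** Let $E(t,\xi)=\exp(-it\xi A-t\xi^2B)$. Then
$$|E(t,\xi)|\lesssim e^{-ct\xi^2/(1+\xi^2)},\qquad\int_0^\infty|\xi BE(s,\xi)|^2ds\lesssim1 .$$
For physical viscosity, these are the Shizuta–Kawashima estimate [SK] and the basic energy identity. In the strictly parabolic case both follow from $|E|\lesssim e^{-ct\xi^2}$.

Split the semigroup as $\mathsf S_1+\mathsf S_2$ by a smooth cutoff to small $|\xi|$. There the eigenvalues are $-ia_j\xi-\beta_j\xi^2+O(\xi^3)$, with analytic projections. Use $\|k\|_\infty\lesssim\|\hat k\|_1$ and $\|k\|_1^2\lesssim\|\hat k\|_2\|\hat k'\|_2$ for each mode in its moving frame. This gives
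$$\|\partial_x^n\mathsf S_1(t)\|_{L^q\to L^p}\lesssim(1+t)^{-\frac12(\frac1q-\frac1p)-\frac n2}\qquad(q\le p).$$
Split Duhamel's integral at $t/2$. For any solution of (3.2) with integrable data and sources obeying (3.4), the low-frequency part of $\partial_x^nv$, $n\ge1$, is then $\tilde O(t^{-1+1/2p})$ in $L^p$.

For $|\xi|\ge c$, the identity
$$\partial_\xi E(t)=-\int_0^tE(t-s)(iA+2\xi B)E(s)\,ds$$
and Cauchy–Schwarz on unit time intervals give $|E|+|\partial_\xi E|\lesssim e^{-ct}$. So $\mathsf S_2(t)$ has norm $O(e^{-ct})$ on every $H^n$ and on $L^2((1+x^2)dx)$. By translation invariance, with $I_n=(n,n+1)$,
$$\|\mathsf S_2(t)g\|_1\lesssim e^{-ct}\sum_{n\in\mathbb Z}\|g\|_{L^2(I_n)} .$$

**The $L^1$ bound.** The part of $\mathcal N$ linear in $(u,u_x)$ has exponentially decaying coefficients. Therefore
$$\sum_n\big(\|\mathcal N\|_{H^2(I_n)}+\|b\|_{H^1(I_n)}\big)\lesssim\|u\|_{H^3}^2+|\dot\delta|+\sum_ne^{-c|n|}\|u\|_{H^1(I_n)}^{1/2}\|u\|_{H^5}^{1/2}\lesssim t^{-1/2}.$$
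This gives $\|v_x\|_1\lessapprox t^{-1/2}$ on each side, and hence $\|u_x\|_1\lessapprox t^{-1/2}$.

**The $L^\infty$ bound.** For $|x|\le ct$ it follows from (3.1). Let $z=\chi(x/t)(\tilde u-u_-)$, where $\chi=1$ on $(-\infty,-2\epsilon]$ and $\chi=0$ on $[-\epsilon,\infty)$. On its support, $\tilde u-u_-$ and $u$ differ by exponentially small terms.

The function $z$ solves an equation of the form (3.2), with sources obeying (3.4):
$$\mathcal N=\chi\mathcal N_0+B\chi_x(\tilde u-u_-),\qquad b=\chi_t(\tilde u-u_-)+\chi_xF.$$
Here $\mathcal N_0=F-A(\tilde u-u_-)+B\tilde u_x$ is a smooth function of $(\tilde u-u_-,\tilde u_x)$ vanishing to second order.

The terms containing derivatives of $\chi$ are $O(t^{-5/4})$ in $H^4$. Moser's inequality and $\|u\|_{W^{1,\infty}}\|u\|_{H^5}\lesssim t^{-3/4}$ give $\|\mathcal N\|_{H^4}\lesssim t^{-3/4}$. Hence $\|z_x\|_{H^2}\lessapprox t^{-3/4}$. Interpolating with the $H^5$ bound gives $\|z_x\|_{H^3}\lessapprox t^{-1/2}$.

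This holds for every $\epsilon$. So on the support of $\chi$, the function $u$ is $\tilde O(t^{-1/2})$ in $W^{3,\infty}$, and $u_x$ is $\tilde O(t^{-1/2})$ in $H^3$. Leibniz's rule now gives $\|\mathcal N_x\|_{H^2}\lessapprox t^{-1}$. The high-frequency part of $z_x$ is therefore $\tilde O(t^{-1})$ in $H^1\subset L^\infty$.

**The second derivative.** It is bounded. For $|x|\ge Ct$, Gagliardo–Nirenberg on unit intervals gives $|u_{xx}|\lesssim(|x|^{-3/2})^{5/7}\|u\|_{H^5}^{2/7}$, which is integrable. ∎

By Lemma 3 and (3.1), the error term in $\mathcal N$ in (3.3) is admissible. So is $|v||v_x|+|v_x|^2$.

## 4. Scalar estimates

Let $\mathcal L_j=\partial_t+a_j\partial_x-\beta_j\partial_x^2$ and $K_j(x,t)=t^{-1/2}G_j(x/\sqrt t)$. Let $\mathcal D_jS$ be the solution of $\mathcal L_jz=S$ with $z(t_0)=0$.

Call $q$ on $[0,\infty)$ **slow** if $|q(t)|+(1+t)|\dot q(t)|\lessapprox(1+t)^{-1/2}$. For $\lambda\ne0$ put
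$$\mathcal T_j[\lambda,q](x,t)=\int_0^\infty q(s)K_j(x-a_jt-\lambda s,t)\,ds .$$
A change of variables gives
$$\mathcal T_j[\lambda,q(\tau\,\cdot)]=\tau^{-1}\mathcal T_j[\lambda/\tau,q].\tag{4.1}$$
If $q\to0$ at infinity, integration by parts on $s>T$ gives
$$\|\partial_x\mathcal T_j[\lambda,q]\|_p\lesssim t^{-\frac12+\frac1{2p}}\Big(t^{-1/2}\int_0^T|q|+\int_T^\infty|\dot q|\Big),\qquad\|\mathcal T_j\|_\infty\le\|\partial_x\mathcal T_j\|_1 .\tag{4.2}$$

**Lemma 4.**

*(a) If $\|S\|_{L^1\cap L^\infty}\lessapprox t^{-1}$, then $\partial_x\mathcal D_jS\equiv0$.*

*(b) If $g\equiv0$ and $\|g_x\|_{L^1\cap L^\infty}\lesssim t$, then $\partial_x^2\mathcal D_jg\equiv0$.*

*(c) Let $|S|\lessapprox t^{-\alpha}\vartheta_i$ with $\alpha\ge0$. Off ray $j$, $|\mathcal D_jS|\lessapprox t^{\frac12-\alpha}$ and $|\partial_x\mathcal D_jS|\lessapprox t^{\frac14-\alpha}$. If $i=j$, both decay faster than any power there.*

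*(d) Let $q$ be slow and $\mathcal T=\mathcal T_j[\lambda,q]$. Then $\|\mathcal T_x\|_p\lessapprox t^{-\frac34+\frac1{2p}}$. Off ray $j$, $|\mathcal T|\lessapprox t^{-1/2}$ and $|\mathcal T_x|\lessapprox t^{-1}$. Restricting the integral to $[t_0,t]$ changes $\mathcal T_x$ negligibly.*

*(e) Let $z(t)=z_\infty+z_1(t)+z_2(t)$ be Lipschitz, with $z_1$ slow and $z_2=\tilde O(t^{-1})$. Suppose $\mathcal L_jP=\dot z\chi_+$ and, at $t=t_0$,*
$$P-z\chi_+=O((1+|x|)^{-1}),\qquad P_x=O((1+|x|)^{-3/2}).\tag{4.3}$$
*Then $P_x\equiv z_\infty K_j(x-a_jt,t)-a_j\partial_x\mathcal T_j[-a_j,z_1]$.*

*Proof.* (a) In $L^1$, use $\int_{t_0}^t(t-s)^{-1/2}s^{-1}ds\lessapprox t^{-1/2}$. In $L^\infty$, use $\int_{t_0}^t\min\{(t-s)^{-1},(t-s)^{-1/2}\}s^{-1}ds\lessapprox t^{-1}$.

(b) Bound the $L^p$ norm of the integrand by $\|K_{xx}\|_p\|g\|_1$ for $s\le t/2$, by $\|K_{xx}\|_1\|g\|_p$ for $t/2\le s\le t-t^{-4}$, and by $\|K_x\|_1\|g_x\|_p$ on the remaining interval.

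(c) Since $R(s)\le R(t)$ and $t-s\le R(t)^2$, for $n=0,1$ we have
$$|\partial_x^n\mathcal D_jS|\lessapprox\int_{t_0}^ts^{-\alpha}(t-s)^{-n/2}\exp\Big(-\frac{|x-a_jt-(a_i-a_j)s|}{R(t)}\Big)ds .$$
Off ray $j$, the exponential is $O(e^{-ct/R})$ if $s\le ct$ or $a_i=a_j$. The remaining part is $O(t^{-\alpha}R^{1-n/2})$.

(d) The first claim is (4.2) with $T=\sqrt t$. Off the ray, only $s\ge ct$ matters, and there $|q|\lessapprox t^{-1/2}$. The part $s<t_0$ of $\mathcal T_x$ is $O(\|K_x\|_p)$ in $L^p$. The part $s>t$ is $\tilde O(t^{-1/2}\|K\|_p)$, by integration by parts.

(e) First, the free evolution of $W'$ is negligible whenever $W=O((1+|x|)^{-1})$ and $W'=O((1+|x|)^{-3/2})$. To see this, write $W=\zeta(x/t)W+(1-\zeta(x/t))W$. The first piece has $L^1$ norm $O(\log t)$, and we put the derivative on the kernel. The derivative of the second piece is already negligible.

Now let $\kappa=\chi_+'$. Then
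$$\mathcal L_jP_x=\dot z\kappa=\mathcal L_j(z_2\kappa)+\dot z_1K_j(x,t)+\partial_x\Big[z_2(\beta_j\kappa'-a_j\kappa)+\dot z_1\int_{-\infty}^x(\kappa-K_j)\Big].$$
The bracket is covered by (a), and $z_2\kappa\equiv0$. By the semigroup property, integration by parts and (d),
$$\mathcal D_j(\dot z_1K_j)=\int_{t_0}^t\dot z_1(s)K_j(x-a_j(t-s),t)\,ds\equiv-z_1(t_0)K_j(x-a_j(t-t_0),t)-a_j\partial_x\mathcal T_j[-a_j,z_1].$$
Thus $P_x+a_j\partial_x\mathcal T_j$ is, up to a negligible term, the free evolution of $(P_x-z_2\kappa-z_1K_j)|_{t_0}$. This datum has mass $z_\infty$. Subtract $z_\infty K_j(x-a_jt_0,t_0)$ and apply the first observation. ∎

## 5. Reduction to point sources

Choose a row vector $\nu_j$ with $\nu_j(A-a_j)=l_j(B-\beta_j)$. This is possible because the right side annihilates $r_j$. Define
$$V_j=\int_{-\infty}^xv_j+\nu_jv,\qquad g_j=\nu_j\big((B-\beta_j)v_x-\mathcal N\big).$$
The choice of $\nu_j$ cancels the off-diagonal viscosity, and (3.2) gives
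$$\mathcal L_jV_j=-l_j\mathcal N+\partial_xg_j+l_j\!\int_{-\infty}^x\!b+\nu_jb=-l_j\mathcal N+\partial_xg_j+\dot\mu_j\chi_++O(t^{-1}e^{-c|x|}).\tag{5.1}$$
We have $V_j=\mu_j$ for $x\ge1$. By Lemma 3, $\partial_xV_j\equiv v_j$, and $g_j$ satisfies the hypotheses of Lemma 4(b).

At $t_0$, the function $V_j$ satisfies (4.3) with $z=\mu_j$. This follows from (T), Theorem A and the identity $\int_{-\infty}^x(\tilde u(t_0)-\tilde u(0))=-\int_0^{t_0}F(x,s)\,ds$.

For $i\in\mathrm{Out}$ put
$$e_i=\zeta_iv_i^2,\qquad q_i(t)=\int e_i\,dx,$$
and extend $q_i$ as a constant on $[0,t_0]$.

**Lemma 5.** *The function $q_i$ is slow. If $j\ne i$ is on the same side, then*
$$e_i=q_i(t)K_j(x-a_it,t)+\frac{\mathcal L_jY}{a_j-a_i}+\tilde O(t^{-3/2}\vartheta_i),\tag{5.2}$$
*where $|Y|\lessapprox t^{-1/2}\vartheta_i$ and $|Y_x|\lessapprox t^{-1}\vartheta_i$. Consequently*
$$\partial_x\mathcal D_je_i\equiv\partial_x\mathcal T_j[a_i-a_j,q_i].\tag{5.3}$$

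*Proof.* Let $D=\partial_t+a_i\partial_x$. By (3.2), $Dv_i=\partial_xg+l_ib$, where $g=l_i(Bv_x-\mathcal N)=\tilde O(t^{-1})$. Since $D\zeta_i=O(t^{-1})$,
$$De_i=\partial_x(2\zeta_iv_ig)-2(\zeta_iv_i)_xg+(D\zeta_i)v_i^2+2\zeta_iv_il_ib=\partial_x\tilde O(t^{-3/2}\vartheta_i)+\tilde O(t^{-2}\vartheta_i).$$
Integration gives $\dot q_i=\tilde O(t^{-3/2})$. Also $q_i\lesssim\|u\|_2^2\lesssim t^{-1/2}$, so $q_i$ is slow.

Let $Y=\int_{-\infty}^x\big(e_i-q_iK_j(\cdot-a_it,t)\big)$. A function with integral zero and modulus at most $\vartheta_i$ has a primitive of modulus at most $R\vartheta_i$. Since $|Y_x|\lessapprox t^{-1}\vartheta_i$, this gives the bound on $Y$.

The function $DY_x$ has integral zero and the same form as $De_i$. So $DY=\tilde O(t^{-3/2}\vartheta_i)$. By Lemma 3, $Y_{xx}$ obeys the same bound. The identity $\mathcal L_jY=DY+(a_j-a_i)Y_x-\beta_jY_{xx}$ now gives (5.2).

Applying $\mathcal D_j$ to the first term of (5.2) gives exactly
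$$\int_{t_0}^tq_i(s)K_j(x-a_jt-(a_i-a_j)s,t)\,ds.\tag{5.4}$$
Also, $\mathcal D_j\mathcal L_jY$ equals $Y(t)$ minus the free evolution of $Y(t_0)$, and both have negligible derivative. Lemma 4(a,d) gives (5.3). ∎

**Lemma 6.** *Off ray $j$, $|v_j|\lessapprox t^{-1}$. Moreover*
$$\mathcal L_jV_j=-\sum_{i\in\mathrm{Out}(j)}\Gamma_{ji}e_i+\partial_xg_j+\dot\mu_j\chi_++\text{admissible},\tag{5.5}$$
*and $(\partial_xV_k)^2-e_k$ is admissible for $k\in\mathrm{Out}$.*

*Proof.* By (3.1) and (3.3), $l_j\mathcal N$ equals $\sum_i\mathcal N_{ji}$ plus an admissible term, where $\mathcal N_{ji}=\frac12\zeta_il_jd^2f(u_-)(v,v)$.

Differentiate (5.1) and use Duhamel's formula off ray $j$. The initial datum contributes $O(t^{-3/2})$. The source $\dot\mu_j\chi_+'$ contributes $O(t^{-1})$, because only $s\ge ct$ matters and $\int_0^\infty K_j(x-a_js,s)\,ds\le1/|a_j|$. By Lemma 4(a,b),
$$v_j=-\sum_i\partial_x\mathcal D_j\mathcal N_{ji}+\tilde O(t^{-1})\qquad\text{off ray }j.$$
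Lemma 4(c) with $\alpha=1$ gives $|v_j|\lessapprox t^{-3/4}$ off ray $j$, for every $j$. Hence $\mathcal N_{ji}=\Gamma_{ji}e_i+\tilde O(t^{-5/4}\vartheta_i)$.

Insert this in the same formula. The error term contributes $\tilde O(t^{-1})$ by Lemma 4(c). So does $e_i$: use (5.3) and Lemma 4(d) if $i\ne j$, and Lemma 4(c) if $i=j$. This proves the first claim.

It follows that in window $i$, every product of two components other than $v_i^2$ is $\tilde O(t^{-3/2})$. Together with (3.1), this gives the other two claims. ∎

**Lemma 7.** *For $j\in\mathrm{In}$,*
$$\mu_j(t)=\sum_{i\in\mathrm{Out}(j)}\frac{\Gamma_{ji}}{a_i-a_j}\,q_i(\tau_{ji}t)+\tilde O(t^{-1}),\tag{5.6}$$
*and $v_j\equiv0$.*

*Proof.* Here $a_j>0$. Evaluate Duhamel's formula for (5.5) at $x=1$, where $V_j=\mu_j$. At time $s$ the kernel is centered at $y=1-a_j(t-s)$.

The initial datum contributes $O(t^{-1})$, by (4.3). Sources of size $\tilde O(s^{-1})(\chi_++e^{-c|y|})$, and $y$-derivatives of such sources, carry a weight $O((t-s)^{-1/2}e^{-c(t-s)})$. They contribute $\tilde O(t^{-1})$.

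When estimating the other terms in absolute value, we may restrict to the tube $|y+a_j(t-s)|\le R(t)$, with an error smaller than any power of $t$. The tube crosses each ray of negative speed $a$ near the time $a_jt/(a_j-a)\in[2ct,(1-2c)t]$. Let $\Delta(s)$ be the distance from $s$ to these times, capped at $t$. In the tube $s+|y|\gtrsim t$, so (3.1) gives:

* if $\Delta\ge CR(t)$, then $\rho+|u|^2+|u_x|^2\lesssim(t\Delta)^{-1}$;
* otherwise, $\rho\lesssim t^{-3/2}$ and $|u|+|u_x|\lesssim t^{-1/2}$.

Let $\mathfrak m(s)$ be the supremum of $|u|+|u_x|$ over the tube at time $s$. Then
$$\int_{t_0}^t\sup_{\rm tube}\rho\,ds\lessapprox t^{-1},\qquad\int_{t_0}^t\mathfrak m\lessapprox1,\qquad\int_{t_0}^t\mathfrak m^2\lessapprox t^{-1/2},$$
and $\mathfrak m(s)\lesssim t^{-1}$ for $s\ge(1-c)t$.

Thus admissible sources contribute $\tilde O(t^{-1})$. The nonlinear part of $g_j$ contributes at most $C\int(t-s)^{-1/2}\mathfrak m^2\,ds\lessapprox t^{-1}$. In the part $\nu_j(B-\beta_j)v_x$, move the remaining derivative to the kernel when $s\le t-1$. Its contribution is at most
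$$C\int_{t_0}^t\min\{(t-s)^{-1},(t-s)^{-1/2}\}\,\mathfrak m(s)\,ds\lessapprox t^{-1}.$$

For $e_i$ use (5.2). The terms involving $Y$ are smaller than any power of $t$ at $x=1$. What remains is (5.4), the integral of $q_i$ against a Gaussian in $s$ of mass $(a_j-a_i)^{-1}$, width $O(\sqrt t)$ and center $\tau_{ji}t+O(1)$. Since $\dot q_i=\tilde O(t^{-3/2})$, this proves (5.6).

Let $z_1$ be the sum in (5.6). By (5.3), (5.5) and Lemma 4(a,b,e),
$$v_j\equiv-\sum_i\Gamma_{ji}\partial_x\mathcal T_j[a_i-a_j,q_i]-a_j\partial_x\mathcal T_j[-a_j,z_1].$$
The right side vanishes by (4.1), because $-a_j/\tau_{ji}=a_i-a_j$. ∎

## 6. Scattering at the shock

For $\mu=(\mu_j)$ put $\mu^\pm=\sum_{\sigma_j=\pm}\mu_jr_j$, and for $d\in\mathbb R^\ell$ put
$$\mathcal M_0(\mu,d)=\mu^-+\mu^++\Big(\int\partial_\delta\bar u^\delta\big|_{\delta_\infty}dx\Big)d .$$
In the Lax and overcompressive cases, let $\mathcal M=\mathcal M_0$.

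The undercompressive case needs more relations. Let
$$Tw=df(\bar u)w-(dB(\bar u)w)\bar u'-B(\bar u)w',$$
so that $L=-\partial_xT$ is the linearized operator. The equation $Tw=g$ is the inhomogeneous linearized profile equation. It reduces to an ODE
$$y'=\mathsf A(x)y+\mathsf B(x)g,$$
with convergent coefficients and $\mathsf A(\pm\infty)$ hyperbolic. In the strictly parabolic case $y=w$. For physical viscosity, $y=b_1w^I+b_2w^{II}$, and $w$ is recovered algebraically from $(g^I,y)$.

By the Fredholm alternative for such ODEs, there are finitely many smooth, exponentially decaying row vectors $\omega(x)$ with the following properties:

* $\int\omega\,Tw=0$ for every $w\in C_b^1$;
* if $g\in C^1_b$ and $\int\omega g=0$ for each $\omega$, then $Tw=g$ has a bounded solution.

Let $\mathcal M$ consist of $\mathcal M_0$ and the functionals
$$\mathcal M_\omega(\mu,d)=\int\omega(x)\big[\mu^--d\,(\bar u(x)-u_-)\big]dx .$$

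**Lemma 8.** *The map $\mathcal M$ is injective on $\{\mu_j=0\text{ for all }j\in\mathrm{In}\}$. Along the solution,*
$$\mathcal M(\mu(t),\delta(t)-\delta_\infty)=\mathrm{const}+O(t^{-1}).$$

*Proof.* **Injectivity.** In the Lax and overcompressive cases this is the basis property used in (2.1).

In the undercompressive case, suppose $\mathcal M(\mu,d)=0$ with $\mu$ outgoing. Then $g=\mu^--d(\bar u-u_-)$ tends to $\mp\mu^\pm$ at $\pm\infty$, and $Tw=g$ has a bounded solution. By hyperbolicity, $w(\pm\infty)=\mp df(u_\pm)^{-1}\mu^\pm$, which are outgoing vectors. Also $Lw=d\,\bar u'$.

Recall the construction of the Evans function [ZH, MZ]. It is the determinant of the Cauchy data of solutions $w_n^\pm(\cdot,\lambda)$ of $Lw=\lambda w$, analytic near $\lambda=0$. At $\lambda=0$, the $w_n^\pm$ form a basis of the solutions having an outgoing or zero limit at $\pm\infty$. We may take $w_1^\pm$ exponentially decaying uniformly in $\lambda$, with $w_1^\pm(\cdot,0)=\bar u'$.

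By $(\mathcal D)$ the zero at $\lambda=0$ is simple. So the Cauchy data of
$$\bar u',\qquad w_n^\pm\ (n\ge2),\qquad\partial_\lambda(w_1^+-w_1^-)$$
are independent at $\lambda=0$. Since $L\partial_\lambda w_1^\pm=\bar u'$, the function $w-d\,\partial_\lambda w_1^\pm$ lies in the span of the $w_n^\pm$, for each sign. Subtracting the two representations gives $d=0$ and $w\in\operatorname{span}\bar u'$. Hence $g=Tw=0$ and $\mu=0$.

**The relation along the solution.** For $\mathcal M_0$ it is conservation of mass, together with $|\delta-\delta_\infty|^2\lesssim t^{-1}$.

For $\mathcal M_\omega$, let $U=\int_{-\infty}^xu$. Then $U_t=-F+\dot\delta\,(\bar u(x-\delta)-u_-)$. The part of $F$ linear in $u$ is annihilated by $\omega(\cdot-\delta)$, and $|u|+|u_x|\lesssim(1+|x|)/t$. Therefore
$$\frac d{dt}\int\omega(x-\delta)U\,dx=\int\omega(x-\delta)(U_t+\dot\delta u)\,dx=\dot\delta\int\omega\,(\bar u-u_-)\,dx+O(t^{-2}).$$
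Integrate in time and use $U=\mu^-+O((1+|x|)^2/t)$. ∎

Let $\Lambda$ be a left inverse of the injective restriction in Lemma 8. Define $S_{kj}$ and $d_j$ by
$$\Lambda\mathcal M(\mu,d)=\Big(\big(\mu_k+\sum_{j\in\mathrm{In}}S_{kj}\mu_j\big)_{k\in\mathrm{Out}},\ \ d+\sum_{j\in\mathrm{In}}d_j\mu_j\Big).$$
This agrees with (2.1) in the Lax and overcompressive cases.

The incoming masses tend to zero by (5.6). So Lemma 8 gives constants $m_k$ such that
$$\mu_k=m_k-\sum_{j\in\mathrm{In}}S_{kj}\mu_j+O(t^{-1}),\qquad\delta=\delta_\infty-\sum_{j\in\mathrm{In}}d_j\mu_j+O(t^{-1}).\tag{6.1}$$
Since $\|u\|_1\le CE_0$, we have $|m|\le CE_0$. Letting $t\to\infty$ in the conservation of mass gives the last assertion of Theorem 1.

## 7. Proof of Theorem 1

### Step 1. The outgoing waves in terms of their energies

Fix $k\in\mathrm{Out}$. By (5.6) and (6.1), $\mu_k=m_k+z_1+\tilde O(t^{-1})$, with the slow function
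$$z_1(t)=\sum_{j\in\mathrm{In}}\sum_{i\in\mathrm{Out}(j)}\frac{S_{kj}\Gamma_{ji}}{a_j-a_i}\,q_i(\tau_{ji}t).$$
Apply Lemma 4(a,b,e) to (5.5) and integrate from $x=-\infty$:
$$V_k=m_k\int_{-\infty}^{\xi_k}G_k-a_k\mathcal T_k[-a_k,z_1]-\sum_{i\in\mathrm{Out}(k)}\Gamma_{ki}\mathcal D_ke_i+\tilde O(t^{-1/2}).$$
By Lemma 4(c,d),
$$V_k=m_k\mathbf 1_{x>a_kt}+\tilde O(t^{-1/2})\qquad\text{off ray }k.\tag{7.1}$$

Make the Cole–Hopf substitution
$$P=p_k(V_k),\qquad H=p_k'(V_k)=1-\frac{\gamma_k}{\beta_k}P.$$
Both $H$ and $1/H$ are bounded, and
$$\mathcal L_kP=H\big(\mathcal L_kV_k+\gamma_k(\partial_xV_k)^2\big).$$
Insert (5.5). Modulo admissible sources, the terms simplify as follows.

* The term $-\gamma_ke_k$ cancels $\gamma_k(\partial_xV_k)^2$, by Lemma 6.
* For $i\ne k$, (7.1) lets us replace $He_i$ by $h_\pi e_i$, where $\pi$ is the direct path.
* We may replace $H\partial_xg_k$ by $\partial_x(Hg_k)$, since $g_k\partial_xV_k$ is admissible. The function $Hg_k$ satisfies the hypotheses of Lemma 4(b).
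* We may replace $H\dot\mu_k\chi_+$ by $\frac d{dt}p_k(\mu_k)\,\chi_+$, since $V_k=\mu_k$ for $x\ge1$.

Moreover $p_k(\mu_k)=p_k(m_k)+h_k(+\infty)z_1+\tilde O(t^{-1})$. On this side, every path through the shock has $\lambda_\pi>0$. Thus Lemma 4, (4.1) and (5.3) give
$$P_x\equiv p_k(m_k)K_k(x-a_kt,t)+Z_x,\qquad Z=\sum_i\sum_{\pi:\,i\to k}c_\pi h_\pi\mathcal T_k[\lambda_\pi,q_i].$$

By Lemma 4(d), $\|Z_x\|_p\lessapprox t^{-\frac34+\frac1{2p}}$ and $\|Z\|_\infty\lessapprox t^{-1/4}$. Integrating in $x$ and writing $h=h_k(\xi_k)$, we obtain
$$\frac1H=\frac1h+\frac{\gamma_k}{\beta_k}\frac Z{h^2}+\tilde O(t^{-1/2}).$$
Now $v_k\equiv P_x/H$, $ZZ_x\equiv0$ and $h_x=-\frac{\gamma_k}{\beta_k}\varphi_kh$. Hence
$$v_k\equiv\varphi_k+\partial_x\frac Zh=\varphi_k+t^{-1/2}\sum_i\int_0^\infty\Psi_{ki}(\xi_k,s)\,q_i(s\sqrt t)\,ds.\tag{7.2}$$

### Step 2. A closed equation for the energies

Square (7.2) and integrate against $\zeta_k$. The square of $\partial_x(Z/h)$ contributes $\tilde O(t^{-3/2}R)=\tilde O(t^{-1})$. The terms containing the negligible remainder also contribute $\tilde O(t^{-1})$. So the vector $q=(q_k)$ satisfies
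$$q(t)=t^{-1/2}Q_1+t^{-1/2}\int_0^\infty\Theta(s)\,q(s\sqrt t)\,ds+\tilde O(t^{-1}),\tag{7.3}$$
where
$$\Theta_{ki}(s)=2\int\phi_{k,0}\Psi_{ki}(\cdot,s)\,d\xi=-2\sum_{\pi:\,i\to k}c_\pi h_\pi\int\frac{\phi_{k,0}'(\xi)}{h_k(\xi)}\,G_k(\xi-\lambda_\pi s)\,d\xi .$$

The key cancellation is $\Theta(0)=0$. It holds because
$$\int\phi_{k,0}'\,\frac{G_k}{h_k}=p_k(m_k)\int\Big(\frac{G_k}{h_k}\Big)'\frac{G_k}{h_k}=0.$$
Both $\Theta$ and $\Theta'$ are $O(|m|e^{-cs^2})$. Therefore
$$|\Theta(s)|\le C|m|\,s\,e^{-cs^2},\tag{7.4}$$
with $C,c$ depending only on the system and the shock.

### Step 3. Solving the equation

By (2.2), $Q_{n+1}=\big(\int_0^\infty\Theta(s)s^{2^{-n}-1}ds\big)Q_n$. So (7.4) gives $|Q_n|\le(C|m|)^{n+1}$. Inequality (4.2) with $t=T=1$ gives
$$\|\phi_{k,n}\|_{L^1\cap L^\infty}\le C2^n|Q_n|.$$
These are the coefficient bounds of Theorem 1.

For small $E_0$, the series
$$q^*(t)=\sum_{n\ge1}Q_nt^{-1+2^{-n}}$$
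converges on $(0,\infty)$ and solves (7.3) with no error term.

Let $y(t)=t|q(t)-q^*(t)|$. Then $y(t)\lesssim1+\sqrt t$ on $(0,\infty)$. By (7.3) and (7.4), for $t\ge t_0$,
$$y(t)\le\tilde O(1)+C|m|\int_0^\infty e^{-cs^2}y(s\sqrt t)\,ds .$$
The range $s>\sqrt t$ contributes $O(1)$. Therefore
$$\sup_{(0,t]}y\le\tilde O(1)+C|m|\sup_{(0,t]}y.$$
For small $E_0$ the last term is absorbed, and
$$q(t)-q^*(t)=\tilde O(t^{-1}).\tag{7.5}$$

Substituting (7.5) in (5.6) and (6.1) gives (2.4), with the coefficients (2.3).

For $r=q-q^*$ we have $\int_0^t|r|\lessapprox1$, using $\sum2^n|Q_n|<\infty$ near $0$. We also have $\int_t^\infty|\dot r|\lessapprox t^{-1/2}$. By (4.2) with $T=t$, replacing $q$ by $q^*$ changes (7.2) negligibly. Hence
$$v_k\equiv\sum_{n\ge0}t^{-1+2^{-n-1}}\phi_{k,n}(\xi_k).$$
The incoming $v_j$ are negligible by Lemma 7, and $\bar u^{\delta(t)}\equiv\bar u^{\delta^*(t)}$ by (2.4). Since $u=\sum_jv_jr_j$, this proves (2.5). ∎

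## 8. Proof of Theorem 2

(a) This follows from Theorem 1, because the waves $\phi_{k,1}(\xi_k)$ have width $\sqrt t$ and distinct speeds.

(b) If such a function existed, then $\|\tilde u(t+1)-\tilde u(t)\|_p=o(t^{-1+1/2p})$. Summing over $\lfloor\sqrt t\rfloor$ steps would give
$$\|\tilde u(t+\lfloor\sqrt t\rfloor)-\tilde u(t)\|_p=o(t^{-\frac12+\frac1{2p}}).$$
By Theorem 1, for each $k$ the left side is at least
$$t^{-\frac12+\frac1{2p}}\Big(\big\|(\phi_{k,0}(\cdot-a_k)-\phi_{k,0})r_k\big\|_p-o(1)\Big).$$
The norm here is positive when $m_k\ne0$, because $a_k\ne0$. This is a contradiction.

(c) The Lax conditions give $\sqrt{-\mathsf p'(\mathsf v_+)}<\mathsf s<\mathsf c$, so $\mathsf v_+>\mathsf v_-$. Both families on the right are incoming. On the left, the outgoing family $k$ and the incoming family $j$ have
$$a_k=-\mathsf c-\mathsf s,\qquad r_k=(1,\mathsf c),\qquad a_j=\mathsf c-\mathsf s,\qquad r_j=(1,-\mathsf c).$$
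Thus $\gamma_k=-\Gamma_{jk}=\mathsf p''(\mathsf v_-)/(4\mathsf c)$ and $\tau_{jk}=(\mathsf c-\mathsf s)/(2\mathsf c)$.

With $\bar u^\delta=\bar u(\cdot-\delta)$ we have $\int\partial_\delta\bar u^\delta=-(\mathsf v_+-\mathsf v_-)(1,-\mathsf s)$. So (2.1) gives
$$S_{kj}=\frac{\mathsf s-\mathsf c}{\mathsf s+\mathsf c},\qquad d_j=-\frac{2\mathsf c}{(\mathsf v_+-\mathsf v_-)(\mathsf c+\mathsf s)} .$$
Formula (2.3) gives the stated $\delta_1$. It also shows that $\delta_n$ is a positive multiple of $Q_n$.

There is a single path, with $\lambda=\lambda_\pi>0$ and $c_\pi=\gamma_k>0$. Expanding in $m$ and using $\Theta(0)=0$,
$$\Theta(s)=\frac{\gamma_k\lambda}{2\beta_k}\,m\,s\,(G_k*G_k)(\lambda s)+O(m^2se^{-cs^2}).$$
For small $m\ne0$, the integral $\int_0^\infty\Theta(s)s^{2^{-n}-1}ds$ is therefore nonzero and comparable to $m$, uniformly in $n$. Since $Q_1>0$, every $Q_n$ is nonzero. Hence so is every $\delta_n$ and, by (2.2), every $\phi_{k,n}$. ∎
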